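\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\z}{\zeta}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\cal E}}
\newcommand{\M}{{\cal M}}
\newcommand{\qed}{\hfill\hbox{\rule{5pt}{8pt}}\medskip}

\begin{document}

\begin{center}
{\large\bf The range of validity of the classical limit\\
of the $q$-Riemann zeta function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf 1. Introduction}
\end{center}

When Euler assigned a value to $1-2^m+3^m-\cdots$, he weighted the terms by
powers of a variable and let the variable go to $1$. Two questions have since
become customary for any device of this kind. Along which paths may the
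variable approach $1$? For power series, this is the question of Abel and
Stolz. And if the device is to produce $\z(s)$, how large may $s$ be for a
given value of the variable? For the partial sums of $\sum n^{-s}$, this is
the question of Hardy and Littlewood.

Kaneko, Kurokawa and Wakayama \cite{KKW} found a form of Euler's device which
yields the whole function $\z(s)$. With $[n]_q=(1-q^n)/(1-q)$ they put
\begin{equation}\label{def}
\z_q(s)=\sum_{n=1}^\infty\frac{q^{n(s-1)}}{[n]_q^s}
=(1-q)^s\sum_{r=0}^\infty\binom{s+r-1}{r}\frac{q^{s+r-1}}{1-q^{s+r-1}},
\end{equation}
the second series giving the meromorphic continuation, and proved that
\begin{equation}\label{kkw}
\lim_{q\uparrow1}\z_q(s)=\z(s)\qquad(s\ne1).
\end{equation}
Kawagoe, Wakayama and Yamasaki \cite{KWY} extended \eqref{kkw} to Hurwitz
zeta functions and Dirichlet $L$-functions, and determined the exponents which
may replace $s-1$. Another proof was given by Wakayama and Yamasaki \cite{WY}.
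Murahara and Onozuka \cite{MO} bounded $\z_q(s)$ on vertical lines. In these
works $q$ is real, and either $s$ or $q$ is held fixed. For different
$q$-analogues, Cherednik \cite{C} remarked that only relatively small $\im s$
can be reached.

In this article we take up both questions for $\z_q(s)$, letting $q$ tend to
$1$ in any manner inside the unit disc while $s$ grows. We show that
\eqref{kkw} survives if and only if $(1-|q|)/|1-q|^2\to\infty$ (Theorem 1).
We then ask up to which height $T$ it holds in a strip with left edge
$\re s=\si$. For $\si\le1/2$ we find the necessary and sufficient condition
and the exact order of the error (Theorem 2); for real $q$ the condition is
$(1-q)T^{5/2-\si}\to0$. For $\si>1/2$ we find the critical height together
with its constant (Theorem 3). This last result holds in mean square for every
approach. It also holds uniformly, except when $1/2<\si\le1$ and $q$ is
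extremely close to the real axis. For real $q$ and $1/2<\si\le1$ we prove that
the uniform statement is false, and that even its weakening by an $\ep$ in the
exponent would imply the Lindel\"of hypothesis (Theorem 4).

Throughout, $t=\im s$ and $q=e^{-h}$ with $\re h>0$ and $|h|<1$. We read $q^x$
as $e^{-hx}$, give all other powers their principal values, and define
$\z_q(s)$ by the second series in \eqref{def}. Put
$$
\tau=\frac{2\pi i}h,\qquad p=e^{2\pi i\tau},\qquad \kappa=\frac{1-q}h,
\qquad b=|\im h|=|\arg q|,
$$
$$
Y=\im\tau=2\pi\re\frac1h=\pi\,\frac{1-|q|^2}{|1-q|^2}+O(|h|).
$$
The poles of $\z_q(s)$ are $s=1$ and the points
\begin{equation}\label{poles}
s=1-r+m\tau\qquad(r,m\in\Z,\ r\ge0,\ m\ne0),
\end{equation}
where the residue is $(1-q)^s\binom{m\tau}{r}/h\ne0$. Since
$\z_{\bar q}(\bar s)=\overline{\z_q(s)}$, we may and do assume $\im h\ge0$ in
all formulas and proofs. Thus $\re\tau\ge0$.

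Our starting point is a transformation formula. To state it, let
$$
\chi_\pm(s)=(2\pi)^{s-1}\G(1-s)e^{\pm\pi i(s-1)/2},
$$
so that Riemann's functional equation is
$\z(s)=(\chi_+(s)+\chi_-(s))\z(1-s)$, and let
$$
R_+(z)=z^{1-s}\frac{\G(z+s-1)}{\G(z)},\qquad
R_-(z)=z^{1-s}\frac{\G(z+1)}{\G(z+2-s)}.
$$
The Lambert-type series
$$
L(s)=\frac{(2\pi)^se^{-3\pi is/2}}{\G(s)}\sum_{m=1}^\infty
m^{s-1}R_-(m\tau)\frac{p^m}{1-e^{-2\pi is}p^m}
$$
is meromorphic in $\C$ and has no real poles.

\medskip\noindent{\bf Proposition 1.} {\em We have
$\z_q(s)=\kappa^s(G(s)+L(s))$, where the meromorphic function $G$ is given
for $\re s<0$ by}
\begin{equation}\label{dual}
G(s)=\sum_\pm\chi_\pm(s)\sum_{m=1}^\infty m^{s-1}R_\pm(m\tau).
\end{equation}

\noindent{\it Proof.} Let $\re s<0$, with $s$ neither an integer nor a pole.
The numbers $c_r=\binom{s+r-1}r$ are $O(r^{\re s-1})$, and the binomial series
and the beta integral give
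$$
\sum_{r\ge0}c_r=0,\qquad
\sum_{r\ge0}\frac{c_r}{r+a}=\frac{\G(a)\G(1-s)}{\G(a+1-s)}.
$$
The second sum vanishes at $a=s-1$. In \eqref{def} insert
$$
\frac{q^w}{1-q^w}=-\frac12+\frac1{hw}+\frac1h\sum_{m\ge1}
\Bigl(\frac1{w+m\tau}+\frac1{w-m\tau}\Bigr),\qquad w=s+r-1.
$$
As $\tau$ is not real, the $m$th term is $O_{s,\tau}((r+1)/(r+m)^2)$. The
double series therefore converges absolutely, and\footnote{For real $q$, and
with $q^{ns}$ in place of $q^{n(s-1)}$, the counterpart of \eqref{un} is due
to Ueno and Nishizawa \cite[\S5]{UN}. The splitting off of $L$ parallels the
passage from an Eisenstein series to its period function, as in \cite{BC}.}
\begin{equation}\label{un}
\kappa^{-s}\z_q(s)=h^{s-1}\G(1-s)\sum_{m\ne0}\frac{\G(s-1+m\tau)}{\G(m\tau)}.
\end{equation}
For $m\ge1$ we have $h^{s-1}(m\tau)^{s-1}=(2\pi m)^{s-1}e^{\pi i(s-1)/2}$, and
by the reflection formula
$$
\frac{\G(s-1-m\tau)}{\G(-m\tau)}=(m\tau)^{s-1}R_-(m\tau)e^{-\pi i(s-1)}
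\Bigl(1+\frac{(e^{-2\pi is}-1)p^m}{1-e^{-2\pi is}p^m}\Bigr).
$$
It remains to note that
$\chi_-(s)(e^{-2\pi is}-1)=(2\pi)^se^{-3\pi is/2}/\G(s)$. \qed

\begin{center}
{\bf 2. Main results}
\end{center}

From now on, implied constants depend only on parameters declared to be fixed;
in particular they do not depend on $\arg h$. The letter $c$ denotes a
sufficiently small positive constant depending on the same parameters. Limits
are taken along arbitrary sequences. We write $S=|s|+2$ and
$(a)_j=a(a+1)\cdots(a+j-1)$, and put
$$
\ell(z)=\log\frac{e^z-1}z=\frac z2+\frac{z^2}{24}-\cdots,\qquad
\phi(z)=e^{z-s\ell(z)}=\sum_{j\ge0}P_j(s)z^j .
$$
These functions are holomorphic in the plane slit along $\pm i[2\pi,\infty)$,
and $\kappa^s=e^{s\ell(-h)}$. The polynomial $P_j$ has degree $j$, with
$P_0=1$ and $P_1=1-s/2$. For $j\ge1$ the number $P_j(j+1)$ is the residue of
$e^z(e^z-1)^{-j-1}$ at $0$, which vanishes. Hence $P_j(s)\z(s-j)$ is entire.
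For $\re s<0$ and large $z>0$, the beta integral reads
\begin{equation}\label{beta}
\G(1-s)z^{s-1}R_\pm(z)=\int_0^\infty u^{-s}\phi(\pm u)e^{-zu}\,du.
\end{equation}

We need the expansion of Tricomi and Erd\'elyi \cite{TE} in a form uniform in
$s$.

\medskip\noindent{\bf Lemma 1.} {\em Fix $A>0$ and an integer $K\ge1$. Let
$|\re s|\le A$ and $z=m\tau$ with $m\ge1$. If $S\le|z|/2$, then
\begin{equation}\label{Rabs}
\log|R_\pm(z)|=\mp\frac{bt^2}{4\pi m}\bigl(1+O(|ht|)\bigr)+O(1).
\end{equation}
If $S^2\le|z|$, then}
\begin{equation}\label{Rexp}
R_\pm(z)=\sum_{j=0}^{K-1}(1-s)_jP_j(s)(\pm z)^{-j}+O(S^{2K}|z|^{-K}).
\end{equation}

\noindent{\it Proof.} Put $\psi_z(w)=(\G'/\G)(z+w)-\log z$. Then
$$
\log R_+(z)=\int_0^{s-1}\psi_z(w)\,dw,\qquad
\log R_-(z)=-\int_1^{2-s}\psi_z(w)\,dw.
$$
For $|w|\le S\le|z|/2$ we have $|\arg(z+w)|\le2\pi/3$, so Stirling's series
applies. Its first term gives $\psi_z(w)=\log(1+w/z)+O(1/|z|)$, whence
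$$
\log R_\pm(z)=i\int_0^t\log(1\pm iv/z)\,dv+O(1).
$$
Since $\im\log(1+u)=(1+O(|u|))\im u$ for $|u|\le1/2$, and
$\re(1/z)=b/(2\pi m)$, we get \eqref{Rabs}.

Taking more terms and expanding them in powers of $w/z$, we find
$\psi_z(w)=\sum_{1\le j<K}Q_j(w)z^{-j}+O(S^K|z|^{-K})$ with polynomials $Q_j$
of degree $j$. After integration the coefficient of $z^{-j}$ is a polynomial
in $s$ of degree $j+1\le2j$, and the error is $O(S^{2K}|z|^{-K})$. When
$S^2\le|z|$ we may exponentiate, obtaining \eqref{Rexp} with certain
polynomial coefficients. They are identified by applying Watson's lemma to
\eqref{beta} for fixed $s<0$. \qed

\noindent{\bf Proposition 2.} {\em Fix $A>0$ and an integer $K\ge A+2$. For
$|\re s|\le A$ and $|h|S^2\le1$ we have}
$$
\z_q(s)=\kappa^s\Bigl\{\sum_{j=0}^{K-1}P_j(s)\z(s-j)h^j+L(s)
+O\bigl(|h|^KS^{2K+1/2-\re s}\bigr)\Bigr\}.
$$

\noindent{\it Proof.} Let $\rho_\pm(z)$ be the remainder in \eqref{Rexp}.
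Since $\chi_\pm(s)(1-s)_j(\pm\tau)^{-j}=h^j\chi_\pm(s-j)$, formula
\eqref{dual} and the functional equation give
$$
G(s)-\sum_{j<K}P_j(s)\z(s-j)h^j
=\sum_\pm\chi_\pm(s)\sum_{m\ge1}m^{s-1}\rho_\pm(m\tau).
$$
This holds for $\re s<0$, and by continuation for $\re s<K$. At distance at
least $1/4$ from the positive integers we have $\chi_\pm(s)\ll S^{1/2-\re s}$,
and \eqref{Rexp} gives the bound. In a disc of radius $1/4$ about a positive
integer, the right side can be singular only at the centre. The left side is
regular there, the residues at $s=1$ cancelling. As $|\tau|\ge2\pi S^2$, the
estimate \eqref{Rexp} is available on the whole boundary of such a disc
containing $s$, and the maximum principle finishes the proof. \qed

\noindent{\it Remark.} For fixed $s$ and radial or sectorial approach, power
series of this kind come from the standard Mellin transform method; compare
\cite{K,Za}. What we need in addition is the uniformity in $s$ and in
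$\arg h$, and the term $L(s)$.

\medskip\noindent{\it Example 1.} At $s=1/2$, for real $h$, we get
$$
\z_q(1/2)=\z(1/2)+(0.209174\ldots)h-(0.04372\ldots)h^2+O(h^3).
$$
For $q=0.999$ these three terms give $-1.460145274$. The value found in
\cite{KKW} from $10^5$ terms of \eqref{def} is $-1.46014527395\ldots$.

\medskip\noindent{\it Example 2.} At $s=2$ the main terms in the braces are
$$
\frac{\pi^2}6-\frac h2+\frac{h^2}{24}-4\pi^2\sum_{m\ge1}\frac{mp^m}{1-p^m},
$$
in agreement with the transformation law of the Eisenstein series of weight
$2$. If $q\to1$ along a circle internally tangent to the unit circle, then
$|p|$ does not tend to $0$, and the last sum cannot be neglected.

\medskip
The second example shows the only obstruction there is.

\medskip\noindent{\bf Theorem 1.} {\em Let $q\to1$ with $|q|<1$. The following
are equivalent.

{\rm 1)} $\z_q(s)\to\z(s)$ locally uniformly in $\C\setminus\{1\}$.

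{\rm 2)} $\z_q(s)\to\z(s)$ for $s=2,3,4,5,6$.

{\rm 3)} $(1-|q|)/|1-q|^2\to\infty$, that is, $Y\to\infty$.}

\medskip\noindent{\it Proof.} If $Y\to\infty$, then $p\to0$, and so $L(s)\to0$
locally uniformly. Proposition 2 now gives 1), which contains 2).

Assume 2). We use the link with Eisenstein series pointed out in \cite{KKW}.
By \eqref{def},
$$
\z_q(j+1)=(1-q)^{j+1}\sum_{n\ge1}\binom nj\frac{q^n}{1-q^n}\qquad(j\ge1).
$$
Writing $n^{k-1}$ as a combination of $\binom n1,\dots,\binom n{k-1}$, we find
that $h^k\sum n^{k-1}q^n/(1-q^n)\to(k-1)!\,\z(k)$ for $k=4,6$. Since
$q=e^{-2\pi i/\tau}$, the normalized Eisenstein series of these weights
satisfy
$$
E_k(\tau)=\tau^{-k}E_k(-1/\tau)
=\tau^{-k}+\frac{h^k}{(k-1)!\,\z(k)}\sum_{n\ge1}\frac{n^{k-1}q^n}{1-q^n}\to1.
$$
Hence the modular invariant $E_4^3/(E_4^3-E_6^2)$ tends to $\infty$ at $\tau$.
Write $\tau=\gamma\tau'$, where $\tau'$ is in the standard fundamental domain
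and $\gamma\in SL_2(\Z)$ has bottom row $(u,v)$. Then $\im\tau'\to\infty$, and
$E_4(\tau)=(u\tau'+v)^4E_4(\tau')$ gives $|u\tau'+v|\to1$. So eventually $u=0$
and $Y=\im\tau'$, which proves 3). \qed

We turn to the second question. Fix real numbers $\si$ and $\si'\ge\si+1$.
Put $D_q(s)=\z_q(s)-\z(s)$ and, for $T\ge2$,
\begin{align*}
\E(q,T)&=\sup\{|D_q(s)|:\ \si\le\re s\le\si',\ 1\le|t|\le T\},\\
\M(q,T)&=\sup_{\si\le\alpha\le\si'}\ \sup_{2\le U\le T}
\Bigl(\frac1U\int_{U/2\le|t|\le U}|D_q(\alpha+it)|^2dt\Bigr)^{1/2}.
\end{align*}
Clearly $\M\le\E$. In the next two theorems and their corollary, $q\to1$ in
the unit disc and $T\to\infty$.

\medskip\noindent{\bf Theorem 2.} {\em Let $\si\le1/2$. Then $\E(q,T)\to0$ if
and only if
$$
\Delta:=|h|\,T^{5/2-\si}+T^{1/2-\si}e^{2\pi(T-Y)}\to0,
$$
and in that case $\E(q,T)\asymp\Delta$.}

\medskip\noindent{\bf Theorem 3.} {\em Let $\si>1/2$, and put
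$$
B=\sqrt{(2\si-1)\pi\,\frac{\log(1/b)}b}\quad(B=\infty\text{ if }b=0),
\qquad H=\min(Y,B).
$$

\noindent{\rm 1)} If $\M(q,T)\to0$, and in particular if $\E(q,T)\to0$, then
$|h|T\to0$ and $\limsup T/H\le1$.

\noindent{\rm 2)} Conversely, suppose that $|h|T\to0$ and $\limsup T/H<1$.
Then $\M(q,T)\to0$. If $\si>1$, then also $\E(q,T)\to0$. If $\si\le1$, then
$\E(q,T)\to0$ provided that $T\le|h|^{-\theta}$ for a fixed
$$
\theta<\frac{\si+k-l}{\si+2k-l},
$$
where $(k,l)$ is any exponent pair with $l-k<\si$.}

\medskip\noindent{\bf Corollary.} {\em {\rm 1)} Let $q$ be real. Then
$$
\begin{array}{ll}
\E\to0\iff(1-q)T^{5/2-\si}\to0\quad&(\si\le1/2),\\[2pt]
\M\to0\iff(1-q)T\to0&(\si>1/2),\\[2pt]
\E\to0\iff(1-q)T\to0&(\si>1).
\end{array}
$$
For $\si=1$ we have $\E(q,h^{-\theta})\to0$ for every $\theta\in(0,1)$.

\noindent{\rm 2)} Let $|\arg h|$ stay away from $0$, and let $\si>1/2$. Then
$\E\to0$ holds if $\limsup T/H<1$ and fails if $\limsup T/H>1$.}

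\medskip\noindent{\it Proof.} For real $q$ we have $Y=2\pi/h$ and $B=\infty$,
which gives the equivalences. When $\si=1$, van der Corput's pair
$\bigl(\frac1{2^r-2},1-\frac{r-1}{2^r-2}\bigr)$ allows any $\theta<r/(r+1)$.
In 2) we have $B=|h|^{-1/2+o(1)}$, while the pair $(\frac12,\frac12)$ allows
any $\theta<2\si/(2\si+1)$, and $2\si/(2\si+1)>1/2$. \qed

One would like to replace $\M$ by $\E$ in the middle line of the corollary.
This cannot be done, and what stands in the way is the growth of $\z(s)$
itself. Let $\mu(\si)$ be the infimum of the $a$ for which
$\z(\si+it)\ll t^a$ as $t\to\infty$.

\medskip\noindent{\bf Theorem 4.} {\em Let $1/2<\si\le1$ and let $q$ be real.

\noindent{\rm 1)} There are sequences $q\uparrow1$ and $T\to\infty$ with
$(1-q)T\to0$ and $\E(q,T)\to\infty$.

\noindent{\rm 2)} The assertion
\begin{equation}\label{lin}
\lim_{h_0\downarrow0}\ \sup_{1\le t\le h_0^{-\theta}}\ \frac1{h_0}
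\int_0^{h_0}|D_{e^{-h}}(\si+it)|^2dh=0\quad\text{for all }\theta\in(0,1)
\end{equation}
implies $\mu(\si)=0$, and it holds if $\mu(\alpha)=0$ for some
$\alpha\in[1/2,\si)$. Hence the Lindel\"of hypothesis is equivalent to the
validity of \eqref{lin} for all $\si\in(1/2,1]$.}

\medskip\noindent{\it Remarks.} 1) We do not decide the borderline case
$\limsup T/H=1$ of Theorem 3. Nor do we determine the uniform range for
$1/2<\si\le1$ when $q$ is real or extremely close to the real axis. The
statement that $\E(q,h^{-\theta})\to0$ for real $q$, all $\si>1/2$ and all
$\theta\in(0,1)$ follows from the exponent pair conjecture by Theorem 3, and
implies the Lindel\"of hypothesis by Theorem 4.

\noindent 2) The zero-free half-plane $\re s>7/8$ announced in \cite{O} gives
$\mu(7/8)=0$ by Littlewood's argument (cf.\ \cite[\S14.2]{Ti}), and with it
\eqref{lin} for $\si>7/8$. None of our proofs depends on \cite{O}.

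\medskip
Two observations will serve in the proofs. First, if $|h|$ is small, then
\begin{equation}\label{nopole}
\M(q,T)<\infty\quad\Longrightarrow\quad Y>\min(T,1/|h|).
\end{equation}
Indeed, suppose $Y\le\min(T,1/|h|)$. Then $\re\tau\ge|\tau|-Y\ge5/|h|\ge\si$,
and some $m\ge1$ has $1\le mY\le T$. For a suitable $r$ the pole \eqref{poles}
has real part in $[\si,\si+1]$, so $\M=\infty$.

Secondly, let $\re s$ be bounded, $Y$ large and $1\le|t|\le Y-1$. The
denominators $1-e^{-2\pi is}p^m$ in $L(s)$ then have modulus $\asymp1$.
Stirling's formula and \eqref{Rabs} give, for fixed $\eta\in(0,1)$,
\begin{align}
|L(s)|&\asymp|t|^{1/2-\re s}e^{\pi(3t+|t|)/2-2\pi Y}
&&\text{if }|h|S^2\le1,\label{L1}\\
L(s)&\ll e^{-\eta|t|}
&&\text{if }1/c\le|t|\le\min(c/|h|,(1-\eta)Y).\label{L2}
\end{align}
In the first case $|R_-(m\tau)|\asymp1$ and the term $m=1$ dominates. In the
second, $R_-(m\tau)\ll e^{O(c|t|)}$ and $Y-|t|\ge\eta|t|$.

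\medskip\noindent{\it Proof of Theorem 2.} Call the two terms of $\Delta$, in
order, $\Delta_1$ and $\Delta_2$. Assume at first that
\begin{equation}\label{range}
1/c\le T\le\min\bigl(Y-1,\sqrt{c/|h|}\bigr).
\end{equation}
On the set defining $\E$ we have the standard bounds $\z(s)\ll T^{1-\si}$ and
$\z(s-j)\ll T^{1/2-\si+j}$ for $j\ge1$. Also $\kappa^{\pm s}=1+O(|h|T)$. So
Proposition 2 gives
$$
\kappa^{-s}D_q(s)=(1-s/2)\,\z(s-1)\,h+L(s)+O\bigl((c+T^{-1/2})\Delta_1\bigr).
$$
The first term is $O(\Delta_1)$, and the second is $O(\Delta_2)$ by
\eqref{L1}. Thus $\E\ll\Delta$. At $s=\si\pm iT$ the first term has modulus
$\asymp\Delta_1$, by the functional equation and $\re(2-s)\ge3/2$. Taking
$s=\si-iT$ and then $s=\si+iT$, we obtain from \eqref{L1}
$$
\Delta_1\ll\E+e^{-3\pi T}\Delta_2,\qquad \Delta_2\ll\E+\Delta_1.
$$
Hence $\E\asymp\Delta$ under \eqref{range}.

If $\Delta\to0$, then \eqref{range} holds eventually. Conversely, let
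$\E\to0$. Then $Y\to\infty$ by \eqref{nopole}, so
$T'=\min(T,Y-1,\sqrt{c/|h|})$ eventually satisfies \eqref{range}. As
$\E(q,T')\le\E(q,T)$, the quantity $\Delta$ formed with $T'$ tends to $0$. But
it is at least $e^{-2\pi}$ if $T'=Y-1$, and at least $c$ if
$T'=\sqrt{c/|h|}$. So eventually $T'=T$. \qed

To go higher than $|h|^{-1/2}$ we return to the first series in \eqref{def}.
Put $g(x)=x^{-s}\phi(hx)$ and $\lambda_n=\ell(hn)-\ell(-h)$. The $n$th term of
that series is
$$
a_n(s)=\kappa^sg(n)=n^{-s}e^{hn-s\lambda_n}.
$$
The next lemma is modelled on the approximation of Hardy and Littlewood
\cite[Theorem 4.11]{Ti}.

\medskip\noindent{\bf Lemma 2.} {\em Fix $A\ge1$ and $\ep\in(0,1)$. Let
$1/c\le U\le c/|h|$, and let $X$ be the least element of $\frac12+\Z$
exceeding $(1+\ep)U/2\pi$. For $|\re s|\le A$ and $U/2\le|t|\le U$ we have}
$$
G(s)=\sum_{n<X}g(n)+O\bigl(|g(X)|+e^{-1/|h|}\bigr).
$$

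\noindent{\it Proof.} Put $V=1/|h|$. Let $C_\pm$ be the segment from $0$ to
$\mp iV$, followed by the ray in the direction $\pm e^{-\pi i/4}/h$. On
$C_\pm$ the variable $u=\pm hx$ runs from $0$ to $-ih/|h|$ and then in the
direction $e^{-\pi i/4}$. It stays in the closed fourth quadrant, at distance
more than $1$ from the slits.

Let $\re s<0$. We may move the integral \eqref{beta} to this path. It then
remains valid, by continuation in $z$, for $0\le\arg z\le\pi/2$ and
$|z|\ge2S$, because there $\re(ze^{-\pi i/4})>S$. At $z=m\tau$ it becomes
$$
\chi_\pm(s)m^{s-1}R_\pm(m\tau)=\int_{C_\pm}g(x)e^{\mp2\pi imx}dx,
\qquad\text{so}\qquad
G(s)=\sum_\pm\int_{C_\pm}\frac{g(x)\,dx}{e^{\pm2\pi ix}-1}.
$$
As in the Abel--Plana formula, replace the segment $[0,\mp iV]$ by the path
through $0$, $X$, $X\mp iV$, $\mp iV$, indented at the integers. The residue
theorem gives
\begin{equation}\label{plana}
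G(s)=\sum_{n<X}g(n)-\frac{X^{1-s}e^{(1-s)\ell(hX)}}{1-s}
-i\int_0^V\frac{g(X+iv)-g(X-iv)}{e^{2\pi v}+1}\,dv+J(s).
\end{equation}
Here the second term is $-\int_0^Xg(x)\,dx$, and $J$ collects the integrals
over the two rays and the two horizontal segments at height $\mp V$.

On those paths $|\im x|\ge\max(V,|x|/2)$ and $\ell(hx)\ll|hx|$. Since
$|t|\le cV$, this gives $g(x)\ll|x|^Ae^{O(c|x|)}$. Hence $J$ is holomorphic
and $O(e^{-V})$ in the whole range of $s$ in the lemma, and \eqref{plana}
extends to that range. The second term is $\ll X|g(X)|/|t|\ll|g(X)|$. Finally,
for $x=X+iv$ with $|v|\le V$,
$$
|g'(x)/g(x)|\le|s|/X+O(|h|U)\le2\pi/(1+\ep/2).
$$
So the integral in \eqref{plana} is $O(|g(X)|)$ as well. \qed

We recall the property of an exponent pair $(k,l)$ that we use
\cite[Ch.~3]{GK}. One has $0\le k\le\frac12\le l\le1$, and there are $P$ and
$\ep_0>0$ such that
$$
\sum_{n\in I}e^{2\pi if(n)}\ll(y/N)^kN^l
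$$
whenever $I\subset[N,2N]$ is an interval, $y\gg N$, and the first $P$
derivatives of the real function $f$ agree on $I$ with those of $y\log x$ up
to a relative error less than $\ep_0$. For
$f(x)=\frac{|t|}{2\pi}(\log x+\re\ell(hx))$ the relative errors are $O(|h|x)$.
Thus, for $1\le N\le U\le c/|h|$ and $U/2\le|t|\le U$,
\begin{equation}\label{ep}
\sum_{n\in I}n^{-it}e^{-it\re\ell(hn)}\ll U^kN^{l-k},\qquad
\sum_{n\in I}n^{-it}\ll U^kN^{l-k}.
\end{equation}

\noindent{\bf Lemma 3.} {\em Let $\si>1/2$ and fix $\eta\in(0,1)$. There is
$\de>0$ with the following property. If $1/c\le U\le\min(c/|h|,(1-\eta)H)$,
then $bU^2\ll\log U$, and for $\si\le\re s\le\si'$ and $U/2\le|t|\le U$,
$$
\z_q(s)=\sum_{n\le U/\log U}a_n(s)+O(U^{-\de}),\qquad
\z(s)=\sum_{n\le U/\log U}n^{-s}+O(U^{-\de}).
$$
For $n\le U/\log U$ we have $U\im\lambda_n\ll1$ and $a_n(s)\ll n^{-\re s}$.}

\medskip\noindent{\it Proof.} Take $\ep=\eta/2$ in Lemma 2, and write
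\begin{equation}\label{fact}
g(x)=x^{-it}e^{-it\re\ell(hx)}\cdot x^{-\re s}\cdot e^{hx-(\re s)\ell(hx)}
\cdot w(x),\qquad w(x)=e^{t\im\ell(hx)}.
\end{equation}
On $[1,X]$ the third factor is bounded and has bounded variation. Since $\ell$
has real Taylor coefficients, $\frac d{dx}\im\ell(hx)=\frac b2(1+O(c))$ on
$[0,X]$. Hence $w$ is monotone, and $\log w\le(1+\eta)bU^2/4\pi$.

If $bU^2\ge1$, then $\log(1/b)\le2\log U$, and $U\le(1-\eta)B$ gives
$$
bU^2/4\pi\le(1-\eta)^2(\si-\tfrac12)\log U.
$$
So in every case $bU^2\ll\log U$ and $w\ll U^{(1-\eta)(\si-1/2)}$. In
particular $g(X)\ll U^{-1/2}$. By partial summation and \eqref{ep} with the
pair $(\frac12,\frac12)$,
$$
\sum_{U/\log U<n<X}g(n)\ll U^{1/2}\Bigl(\frac U{\log U}\Bigr)^{-\si}
U^{(1-\eta)(\si-1/2)}=U^{-\eta(\si-1/2)}(\log U)^\si.
$$
Together with \eqref{L2} and $|\kappa^s|\asymp1$, this proves the formula for
$\z_q$. The formula for $\z$ follows in the same way from the classical
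estimate $\z(s)=\sum_{n\le U}n^{-s}+O(U^{-\si})$. The last assertions follow
from $\im\lambda_n\ll bn$ and $bU^2\ll\log U$. \qed

\noindent{\it Proof of Theorem 3.} We begin with 2). Choose $\eta$ so that
eventually $T\le(1-\eta)H$. Since $Y\to\infty$, Theorem 1 deals with every
bounded range of $t$. By Lemma 3 it is then enough to show that
$$
\Sigma=\sum_{n\le U/\log U}(a_n(s)-n^{-s})
$$
tends to $0$ on $U/2\le|t|\le U$ in the required sense, uniformly for
$1/c\le U\le T$. Each fixed term of $\Sigma$ is $O_n(|h|T)$. If $\si>1$,
dominated convergence already gives $\E\to0$.

For the mean square we use the inequality of Montgomery and Vaughan \cite{MV}:
if the real numbers $\nu_n$ are at least $d$ apart, then the integral of
$|\sum c_ne^{-i\nu_nt}|^2$ over an interval of length $U$ is at most
$(U+2\pi/d)\sum|c_n|^2$. On a vertical line we have
$$
a_n(s)=c_ne^{t\im\lambda_n}e^{-i\nu_nt},\qquad c_n\ll n^{-\si},\qquad
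\nu_n=\log n+\re\lambda_n,
$$
where $c_n$ does not depend on $t$ and the $\nu_n$ are $\gg1/U$ apart. Expand
$e^{t\im\lambda_n}$ in powers of $t$, and use $U\im\lambda_n\ll1$ and
Minkowski's inequality. We find that the terms $a_n$ with $n>N_0$ contribute
$O(N_0^{1/2-\si})$ to the root mean square of $\Sigma$. So do the terms
$n^{-s}$. As $N_0$ is arbitrary, $\M\to0$.

Now let $\si\le1$ and put $N_1=1/(|h|U)$. Split $\Sigma$ into dyadic blocks
$N\le n<2N$. If $N\ge N_1$, we apply \eqref{ep} and partial summation to $a_n$
and $n^{-s}$ separately, using \eqref{fact}, where now $w\ll1$. If $N<N_1$, we
write $a_n-n^{-s}=n^{-s}(\kappa^s\phi(hn)-1)$. The last factor has size and
variation $O(N/N_1)$ on the block. In both cases the block is
$$
\ll\min(1,N/N_1)\,U^kN^{l-k-\si}\le U^kN_1^{l-k-\si},
$$
because $0<\si+k-l\le1$. Hence
$\Sigma\ll|h|^{\si+k-l}T^{\si+2k-l}\log T\to0$.

\medskip
We turn to 1) and assume $\M\to0$. We claim that for each fixed
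$\eta\in(0,1]$ there is $c_\eta\in(0,1)$ such that eventually
\begin{equation}\label{claim}
\min(T,c_\eta/|h|)<(1+\eta)B.
\end{equation}
The idea is that above height $B$ one term of \eqref{dual} dominates on
$\re s=-1$, and the maximum principle carries this dominance into our strip.

Suppose that $U=(1+\eta)B\le\min(T,c/|h|)$ along a subsequence. Then
$B\to\infty$, and $U<Y$ by \eqref{nopole}. We work in the rectangle
$$
-1\le\re s\le\si+1,\qquad
t\in I=[(1+\eta/3)B,\,(1+2\eta/3)B]\subset[U/2,U].
$$
There $D_q$ is holomorphic, and $L\ll1$ by \eqref{L2}, since
$t\le(1-\eta/6)Y$. Moreover
$$
bt^2/4\pi=(t/B)^2(\si-\tfrac12+o(1))\log B.
$$
So for $c$ small, \eqref{Rabs} provides a fixed $\de\in(0,\frac13)$ such that
$$
|R_-(\tau)|\ge B^{\si-1/2+3\de},\qquad
R_-(m\tau)\ll|R_-(\tau)|^{2/3}\ \ (m\ge2),\qquad R_+(m\tau)\ll1 .
$$
Put
$$
Z(s)=\kappa^s\chi_-(s)R_-(\tau),\qquad F(s)=D_q(s)/Z(s)-1,
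$$
so that $|Z(s)|\gg B^{\si-\re s+3\de}$. We have three estimates for $F$.

(i) On $\re s=-1$ the series \eqref{dual} converges absolutely, and both
$\chi_+(s)$ and $\z(s)$ are $O(|\chi_-(s)|)$. Hence
$F\ll|R_-(\tau)|^{-1/3}\le B^{-\de}$ there.

(ii) Throughout the rectangle $F\ll B^{O(1)}$, by Lemma 2 and
$bU^2\ll\log B$.

(iii) The integral of $|D_q|^2$ over $[\si,\si+1]\times I$ is $O(B)$. So $I$
contains an interval of length $4\log B$, with midpoint $t_0$ say, whose share
of this integral is $O(\log B)$. By the mean value inequality on discs of
radius $\de$, we have $D_q\ll\sqrt{\log B}$ for $\si+\de\le\re s\le\si+2\de$
and $|t-t_0|\le\log B$. There $|Z|\gg B^\de$, so $F=-1+o(1)$.

With $\ep=\de/(\si+2)$, consider
$$
F(s)\,B^{\ep(\si+\de-s)}e^{(s-it_0)^2}\qquad
(-1\le\re s\le\si+2\de,\ \ |t-t_0|\le\log B).
$$
This function is $o(1)$ on the left side by (i), on the horizontal sides by
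(ii), and on the right side by (iii). But at $s=\si+\de+it_0$ its modulus is
at least $1-o(1)$, again by (iii). This contradicts the maximum principle and
proves \eqref{claim}.

Next suppose that $|h|T$ stays away from $0$ along a subsequence. Put
$U=c'/|h|$, where the constant $c'>0$ is so small that
$4U\le\min(T,c_1/|h|)$. By \eqref{nopole}, and \eqref{claim} with $\eta=1$, we
have $U\le H/2$. For $c'$ small, Lemma 3 therefore applies with $\eta=1/2$. It
gives $bU\to0$, so $hU\to c'$. Take $s=\si+1+iUv$ with $\frac12\le v\le1$.
Then $a_n(s)\ll n^{-\si-1}$, and for fixed $n$
$$
a_n(s)=n^{-s}\bigl(e^{-ic'v(n+1)/2}+o(1)\bigr).
$$
By dominated convergence, and the Riemann--Lebesgue lemma for the terms
$n\ge2$,
$$
\int_{1/2}^1D_q(\si+1+iUv)\,dv\to\int_{1/2}^1(e^{-ic'v}-1)\,dv\ne0.
$$
This contradicts $\M\to0$. Thus $|h|T\to0$. Now \eqref{nopole} and
\eqref{claim} show that, for every $\eta\in(0,1]$, eventually $T<Y$ and
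$T<(1+\eta)B$. \qed

\noindent{\it Proof of Theorem 4.} Let $s=\si+it$ with $t\ge1/c$, and let
$0<h\le h_0\le c/t$. Lemma 3 applies with $U=t$ and $\eta=1/2$. The numbers
$\lambda_n$ are now real, and for $n\le t$ they satisfy
$\partial\lambda_n/\partial h\asymp n$ and
$\partial^2\lambda_n/\partial h^2\ll n^2$. One integration by parts gives
$$
\frac1{h_0}\int_0^{h_0}a_n(s)\,dh\ll n^{-\si}\min(1,N/n),\qquad
N=\frac1{h_0t}.
$$
The sum of these bounds over $n$ is $O(N)$. Averaging $\z=\z_q-D_q$ over $h$,
we obtain
\begin{equation}\label{avg}
|\z(\si+it)|\le\frac1{h_0}\int_0^{h_0}|D_{e^{-h}}(\si+it)|\,dh+O(N).
\end{equation}

The function $\z(\si+it)$ is unbounded as $t\to\infty$ \cite[Ch.~VIII]{Ti}.
Choose $t\to\infty$ with $|\z(s)|\to\infty$, and choose $h_0$ so that
$N=|\z(s)|^{1/2}$. By \eqref{avg}, for large $t$ some $h\le h_0$ has
$|D_q(s)|\ge|\z(s)|/2$. As $ht\le1/N\to0$, this proves 1) with $T=t$.

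If \eqref{lin} holds, then \eqref{avg} with $h_0=t^{-1/\theta}$ gives
$\z(\si+it)\ll t^{1/\theta-1}$ for every $\theta<1$. Hence $\mu(\si)=0$.

Conversely, let $\mu(\alpha)=0$ and put $d=\si-\alpha\in(0,\frac12]$. We may
assume $\theta>1/2$, so that $\nu=1/\theta-1$ lies in $(0,1)$. By Theorem 1 we
need only consider large $t\le h_0^{-\theta}$. Perron's formula, truncated at
height $t/4$, gives for every fixed $\ep>0$
\begin{equation}\label{perron}
Q(u):=\sum_{n\le t/\log t}n^{-\alpha-i(t+u)}\ll t^\ep\qquad(|u|\le t/2).
\end{equation}
Fix a smooth function $\omega$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and put
$$
f(x)=(\phi(x)-1)\,\omega(t^\nu x),\qquad
W(h)=\sum_{n\le t/\log t}n^{-s}f(hn).
$$
For $h\le h_0$ and $n\le t$ we have $hn\le t^{-\nu}$. Lemma 3 and
$\z(s)\ll t^\ep$ therefore give
\begin{equation}\label{last}
D_q(s)=\kappa^sW(h)+O(h_0t^{1+\ep}+t^{-\de})\qquad(0<h\le h_0).
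\end{equation}
For each $j\ge0$ we have
$(x\frac d{dx})^jf(x)\ll_j\min(1,tx)\,t^{j(1-\nu)}$. Integrating by parts,
$$
\Phi(u):=\int_0^\infty f(x)x^{-d+iu}\frac{dx}x\ll_jt^d\,(t^{1-\nu}/|u|)^j.
$$
The same transform of $W$ is $\Phi(u)Q(u)$. We apply Plancherel's theorem. For
$|u|>t/2$ we use $|Q(u)|\le t$ and a large $j$, and for $|u|\le t/2$ we use
\eqref{perron}. The result is
$$
\int_0^\infty\frac{|W(h)|^2}{h^{2d+1}}\,dh
=\frac1{2\pi}\int_{-\infty}^\infty|\Phi Q|^2du
\ll1+t^{2\ep}\int_0^\infty\frac{|f(x)|^2}{x^{2d+1}}\,dx\ll t^{2d+2\ep}.
$$
Consequently
$$
\frac1{h_0}\int_0^{h_0}|W(h)|^2dh\ll(h_0t)^{2d}t^{2\ep}
\le h_0^{2d(1-\theta)-2\ep}.
$$
For small $\ep$, this and \eqref{last} prove \eqref{lin}. The equivalence with
the Lindel\"of hypothesis follows because $\mu$ is continuous. \qed

\end{document}
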